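\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\indic}[1]{\boldsymbol{1}_{\{#1\}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Short Proof of the Perkins--Cox--Hobson\\ Embedding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given any law $\mu$ on the real line, a construction of Perkins, extended
by Cox and Hobson, stops Brownian motion with law $\mu$ while keeping both
the maximum and the modulus of the minimum stochastically as small as
possible. We give a short direct proof of this theorem. Optional stopping
shows that the rule is optimal for whichever law it embeds, and an
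elementary maximum principle shows that this law is $\mu$. Centred,
non-centred and non-integrable laws, with or without atoms, are treated
together and without approximation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(B_t)_{t\ge0}$ be a Brownian motion started at zero and let $\mu$ be a
probability measure on $\Rset$. A stopping time $T$ with $B_T\sim\mu$ is
called an embedding of $\mu$, and the problem of constructing one goes back
to \citet{Skorokhod}. There are many solutions, several of which have
extremal properties; see \citet{Obloj} and \citet{Hobson} for surveys.

For centred $\mu$, \citet{Perkins} found an embedding which stochastically
minimises the maximum of the stopped path and, at the same time,
stochastically maximises its minimum. \citet{HobsonPedersen} described the
stopping boundaries by tangents, and minimised the maximum for a general
starting law by a different, randomised rule. \citet[Theorem~4]{CoxHobson}
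extended Perkins' result to arbitrary $\mu$. Their proof takes the centred
case from Theorems~3.7 and~3.8 of Perkins, alters the tails of $\mu$ to make
it centred, and passes to the limit. Another approach is due to
\citet[Theorem~6.8]{BCH}, and was developed by \citet{Grass}. For laws with
a second moment it produces an optimal rule of Perkins' shape, using a
compactness theorem and a monotonicity principle for randomised stopping
times.

The purpose of this article is to prove the theorem of Cox and Hobson in
full, including the centred case, by elementary means. After a time change
to Brownian motion, the only probabilistic tools are optional stopping on a
bounded interval and the Borel--Cantelli lemma. No earlier embedding theorem
is used, and there is no excursion theory or limit of embeddings.

Some ingredients are known. The lower bound, Lemma~\ref{lem:bound} below, is
a variant of Lemma~7 of \citet{CoxHobson}, and the same optional stopping
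calculation appears for random walks in \citet[Proposition~1]{DR}. The plan
of finding equations for the stopped law and then showing that they have
only one solution goes back at least to \citet{AzemaYor}. The contribution
here is the way this plan is carried out. The equality case of the lower
bound supplies the equations, and a first-passage argument for two functions
of one variable (Lemma~\ref{lem:unique}) shows that they force the law to be
$\mu$. We have not seen this argument elsewhere, although our knowledge of
Perkins' paper is through the later accounts cited above.

Section~\ref{sec:bm} contains the theorem and its complete proof. In
Section~\ref{sec:diff} we note how it applies to diffusions.

\section{Embedding an arbitrary law in a continuous local
martingale}\label{sec:bm}

Let $M$ be a continuous local martingale with $M_0=0$, on a filtered space
satisfying the usual conditions, and write $S_t=\sup_{u\le t}M_u$ and
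$J_t=-\inf_{u\le t}M_u$. Let $\mu$ be a probability measure on $\Rset$. Like
Cox and Hobson we assume that $\mu(\{0\})=0$; see Remark~\ref{rem:atom} for
the remaining case.

For $x,y>0$ put
\[
c(x)=\int_{(0,\infty)}(x\wedge u)\,\mu(du),\qquad
c(-y)=\int_{(-\infty,0)}(y\wedge|u|)\,\mu(du),
\]
and define
\begin{align}
\mu_+(x)&=\mu([x,\infty))+\sup_{y>0}\frac{c(-y)-c(x)}{x+y},\label{eq:mup}\\
\mu_-(y)&=\mu((-\infty,-y])+\sup_{x>0}\frac{c(x)-c(-y)}{x+y}.\label{eq:mum}
\end{align}
Let $\gamma_+(x)$ and $\gamma_-(y)$ be the smallest points at which these
two suprema are attained, or $\infty$ if there is no such point. The
formulae also make sense at zero, where they give $\mu_\pm(0)=1$. We set
$\gamma_\pm(0)=\infty$, so that the rule below does not stop $M$ before it
has begun to move.

It is convenient to express these quantities through two further functions.
For a sub-probability measure $\nu$ on $\Rset$ and $x,y\ge0$, let
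\[
F_\nu(x,y)=y-\int_{(-y,x)}(y+u)\,\nu(du),\qquad
G_\nu(x,y)=x-\int_{(-y,x)}(x-u)\,\nu(du),
\]
and for $x,y>0$ let $p_\nu=F_\nu/(x+y)$ and $q_\nu=G_\nu/(x+y)$. Reflection
in the origin exchanges $x,F,p,S,\gamma_+,\mu_+$ with
$y,G,q,J,\gamma_-,\mu_-$. Every statement below therefore has a mirror
image, which we use freely.

Since $F_\nu(x,y)=y-\int_{(-\infty,x)}(y+u)^+\,\nu(du)$, we have the
following properties.
\begin{enumerate}
\item[(a)] $F_\nu(\cdot,y)$ is non-increasing and left-continuous.
\item[(b)] $F_\nu(x,\cdot)$ is continuous, concave and non-decreasing, with
$F_\nu(x,0)\le0$. Its left derivative is
\[
1-\nu((-y,x))=\frac{F_\nu(x,y)+G_\nu(x,y)}{x+y}.
\]
\item[(c)] Consequently $p_\nu(x,\cdot)$ has left derivative
$G_\nu(x,y)/(x+y)^2$. As $y\to\infty$ it tends to
$p_\nu(x,\infty):=1-\nu((-\infty,x))$.
\end{enumerate}
For the target law, expanding the definitions gives
\begin{equation}\label{eq:pmu}
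p_\mu(x,y)=\mu([x,\infty))+\frac{c(-y)-c(x)}{x+y},
\qquad\text{so}\qquad \mu_+(x)=\sup_{y>0}p_\mu(x,y).
\end{equation}
The function $G_\mu(x,\cdot)$ is non-increasing, and it is positive near
zero because $\mu(\{0\})=0$. By (c), $p_\mu(x,\cdot)$ increases strictly
while $G_\mu(x,\cdot)>0$ and is non-increasing afterwards. Hence
$\gamma_+(x)$ maximises $p_\mu(x,\cdot)$ over $(0,\infty]$, and
\begin{equation}\label{eq:gamma}
\gamma_+(x)=\sup\{y:G_\mu(x,y)>0\},\qquad
\gamma_-(y)=\sup\{x:F_\mu(x,y)>0\}.
\end{equation}
It follows from (b) and \eqref{eq:gamma} that on $(0,\infty)$ the functions
$\gamma_\pm$ are positive, non-decreasing and lower semicontinuous.

We can now state the theorem.

\begin{thm}[Perkins; Cox and Hobson]\label{thm:main}
\mbox{}
\begin{enumerate}
\item If $\tau$ is a stopping time with $M_\tau\sim\mu$, then for all
$\lambda\ge0$
\begin{equation}\label{eq:bounds}
\Prob(S_\tau\ge\lambda)\ge\mu_+(\lambda),\qquad
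\Prob(J_\tau\ge\lambda)\ge\mu_-(\lambda).
\end{equation}
\item Suppose that $\langle M\rangle_\infty=\infty$ a.s., and let
\begin{equation}\label{eq:T}
T=\inf\{t>0:M_t\notin(-\gamma_+(S_t),\gamma_-(J_t))\}.
\end{equation}
Then $T<\infty$ a.s., $M_T\sim\mu$, and for $\tau=T$ both inequalities in
\eqref{eq:bounds} are equalities for all $\lambda\ge0$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:atom}
If $\mu(\{0\})=\rho>0$, stop at time zero with probability $\rho$, using
independent randomisation, and otherwise apply \eqref{eq:T} to $\mu$
conditioned on $\Rset\setminus\{0\}$. This attains the bounds
\eqref{eq:mup} and \eqref{eq:mum}, since they are linear under scaling of
$\mu$ and ignore mass at zero. The proof of the first part does not use the
assumption $\mu(\{0\})=0$.
\end{rem}

The proof rests on three lemmas, of which the first gives the lower bounds.
On $\{\tau=\infty\}$ we take $M_\tau$ to be $\lim_t M_t$ if this limit
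exists in $\Rset$, and leave it undefined otherwise. Thus the law of
$M_\tau$ is in general a sub-probability measure.

\begin{lem}\label{lem:bound}
Let $\tau$ be a stopping time and let $\nu$ be the law of $M_\tau$. Then
$\Prob(S_\tau\ge x)\ge p_\nu(x,y)$ for all $x>0$ and $0<y\le\infty$.
\end{lem}

\begin{proof}
It suffices to consider finite $y$. Let $H$ be the exit time of $M$ from
$(-y,x)$. The bounded martingale $M_{t\wedge\tau\wedge H}$ converges to a
limit $Z\in[-y,x]$ with $\E Z=0$. If $Z=x$ then $S_\tau\ge x$, and if
$-y<Z<x$ then $Z=M_\tau$. Therefore
\begin{equation}\label{eq:path}
y+Z\le(x+y)\indic{S_\tau\ge x}+(y+M_\tau)\indic{-y<M_\tau<x}.
\end{equation}
Taking expectations gives $F_\nu(x,y)\le(x+y)\Prob(S_\tau\ge x)$.
\end{proof}

The boundaries $\gamma_\pm$ may tend to zero at the origin, so we need to
check that the rule does not stop at once.

\begin{lem}\label{lem:start}
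If $M$ is a Brownian motion, then $T>0$ a.s.
\end{lem}

\begin{proof}
For $n\ge0$ let $y_n=2^{-n}$ and $m_n=\int_{(-y_n,0)}|u|\,\mu(du)$, and let
$\xi_n$ be the maximum of $M$ before it first hits $-y_{n+1}$. The gambler's
ruin formula $\Prob(\xi_n\le s)=s/(s+y_{n+1})$ gives
\[
\sum_n\Prob(\xi_n\le2m_n)\le4\sum_n2^nm_n
=4\int_{(-1,0)}\ \sum_{n:\,2^n|u|<1}2^n|u|\ \mu(du)\le8.
\]
Also $\xi_n\to0$ a.s., and $\mu(\{0\})=0$. So almost surely, for all large
$n$, we have $\xi_n>2m_n$ and $\mu((-y_n,\xi_n))\le1/2$. For such $n$,
$G_\mu(\xi_n,y_n)\ge\xi_n/2-m_n>0$, and hence $\gamma_+(\xi_n)\ge y_n$.

Every sufficiently small $t>0$ satisfies $y_{n+1}\le J_t<y_n$ for one of
these $n$. Then $S_t\ge\xi_n$, and so $M_t>-y_n\ge-\gamma_+(S_t)$. By
reflection, $M_t<\gamma_-(J_t)$ for all small $t>0$ as well.
\end{proof}

The main step is to show that the boundaries determine the measure. We
measure the discrepancy between two candidates by one function on each
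half-line. Neither function can reach a given size unless the other has
already done so.

\begin{lem}\label{lem:unique}
Let $\nu$ be a sub-probability measure with $\nu(\{0\})=0$. Suppose that,
for all $x,y>0$, the point $\gamma_+(x)$ maximises $p_\nu(x,\cdot)$ and the
point $\gamma_-(y)$ maximises $q_\nu(\cdot,y)$ over $(0,\infty]$. Then
$\nu=\mu$.
\end{lem}

\begin{proof}
The left derivative of $q_\nu(\cdot,y)$ has the sign of $F_\nu(\cdot,y)$. So
the hypothesis and (a) give
\begin{equation}\label{eq:sign}
F_\nu(x,y)\ge0\ \text{ for }x\le\gamma_-(y),\qquad
F_\nu(x,y)\le0\ \text{ for }x>\gamma_-(y).
\end{equation}
The same holds for $\mu$. In particular $F_\mu$ and $F_\nu$ never have
strictly opposite signs.

Put $\delta=\nu-\mu$ and
\[
\alpha(x)=\int_{(0,x)}\Bigl(1-\frac ux\Bigr)\,\delta(du),\qquad
\beta(y)=\int_{(-y,0)}\Bigl(1+\frac uy\Bigr)\,\delta(du).
\]
These functions are continuous on $[0,\infty)$ and vanish at zero, and
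$\alpha$ has left derivative $\alpha'(x)=x^{-2}\int_{(0,x)}u\,\delta(du)$.
Writing $y+u=y(1-u/x)+(x+y)u/x$ for $u>0$, we find
\begin{equation}\label{eq:key}
F_\mu(x,y)-F_\nu(x,y)=y\bigl(\alpha(x)+\beta(y)\bigr)+x(x+y)\,\alpha'(x).
\end{equation}

Fix $K>0$, and let $a$ and $b$ be the first points at which $|\alpha|$ and
$|\beta|$ respectively reach $K$, or $\infty$ if they never do. We claim
that
\begin{equation}\label{eq:claim}
\text{if $a<\infty$ and $F_\mu(a,y)>0$, then $b<y$ and $G_\mu(a,b)>0$.}
\end{equation}
Indeed, by (b), $F_\mu(a,\cdot)$ has a unique zero $r\in[0,y)$, and is
negative before $r$ and positive after it. Since $F_\nu(a,\cdot)$ is
continuous, never has the opposite sign, and is non-positive at zero, it too
vanishes at $r$. If $r=0$, this says that neither measure charges $(0,a)$,
contrary to $|\alpha(a)|=K$. So $r>0$. Now $\alpha(a)\alpha'(a)\ge0$ by the
definition of $a$. Multiplying \eqref{eq:key} at $(a,r)$ by $\alpha(a)$
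therefore gives
\[
K^2+\alpha(a)\beta(r)\le0.
\]
Thus $|\beta(r)|\ge K$, and $b\le r<y$. Finally, the concave function
$F_\mu(a,\cdot)$ has positive left derivative at $r$, so (b) gives
$G_\mu(a,r)>0$. Hence $G_\mu(a,b)>0$, which proves \eqref{eq:claim}.

The mirror image of \eqref{eq:claim} says that if $b<\infty$ and
$G_\mu(x,b)>0$, then $a<x$. With $x=a$, the conclusion of \eqref{eq:claim}
would give $a<a$. So the hypothesis of \eqref{eq:claim} never holds, and by
\eqref{eq:gamma}
\[
a\ge x_*:=\sup_{y>0}\gamma_-(y).
\]
As $K$ was arbitrary, $\alpha=0$ on $(0,x_*)$. The left derivative of
$x\alpha(x)$ is $\delta((0,x))$, so $\delta$ vanishes on $(0,x_*)$. By
reflection it vanishes on all of $(-y_*,x_*)$, where
$y_*=\sup_{x>0}\gamma_+(x)$.

It remains to deal with finite endpoints. If $x>x_*$, then \eqref{eq:sign}
gives $1-\nu((-\infty,x))=p_\nu(x,\infty)\le0$. So if $x_*<\infty$, then
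$\nu$, and likewise $\mu$, is a probability measure on $(-\infty,x_*]$. The
same applies on the left. Hence $\delta$ is carried by the finite endpoints
of $(-y_*,x_*)$ and has total mass zero, which proves the lemma unless both
endpoints are finite. In that case take $x>x_*$ and $y>y_*$. Then
$F_\nu(x,y)=-\int u\,\nu(du)$ and $G_\nu(x,y)=\int u\,\nu(du)$ are both
non-positive, so $\nu$, and likewise $\mu$, is centred. A signed measure on
two points with zero mass and zero first moment is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\lambda=0$ is trivial. The first part follows from
Lemma~\ref{lem:bound} and \eqref{eq:pmu}, together with their mirror images.

For the second part, the Dambis--Dubins--Schwarz theorem
\citep[Chapter~V, Theorem~1.6]{RY} gives a Brownian motion $B$ with
$M_t=B_{\langle M\rangle_t}$. This time change is continuous and onto, so it
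affects neither the finiteness of $T$ nor the triple $(M_T,S_T,J_T)$. We may
therefore assume that $M$ is a Brownian motion, so that $S_t,J_t>0$ for all
$t>0$.

By Lemma~\ref{lem:start} and the lower semicontinuity of $\gamma_\pm$, the
infimum in \eqref{eq:T} is positive, and is attained when it is finite. In
particular the law $\nu$ of $M_T$ has no atom at zero. If
$M_T\ge\gamma_-(J_T)$, then $M_t<\gamma_-(J_t)\le M_T$ for $0<t<T$. So on
$\{T<\infty\}$ either $M_T=S_T$ or $M_T\le-\gamma_+(S_T)$.

Fix $x>0$ and put $y=\gamma_+(x)$. Since $\gamma_+$ is non-decreasing, we
have shown that
\begin{equation}\label{eq:noreturn}
M_T\notin(-y,x)\quad\text{on }\{T<\infty,\ S_T\ge x\}.
\end{equation}
We deduce that
\begin{equation}\label{eq:equality}
\Prob(S_T\ge x)=p_\nu(x,\gamma_+(x)).
\end{equation}
If $y=\infty$, then \eqref{eq:noreturn} and $S_\infty=\infty$ give
$\{S_T<x\}=\{T<\infty,\ M_T<x\}$, which is \eqref{eq:equality}. If
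$y<\infty$, it suffices to check that \eqref{eq:path} is an equality for
$\tau=T$. Here $H<\infty$ and $Z=M_{T\wedge H}$, and there are three cases.
\begin{itemize}
\item If $Z=x$, then $S_T\ge x$, and the last term vanishes by
\eqref{eq:noreturn}.
\item If $-y<Z<x$, then $T<H$, so $S_T<x$ and $M_T=Z$.
\item If $Z=-y$, then $S_H<x$ and $M_H=-y\le-\gamma_+(S_H)$. So $T=H$, and
both sides vanish.
\end{itemize}

Comparing \eqref{eq:equality} with Lemma~\ref{lem:bound}, we see that
$\gamma_+(x)$ maximises $p_\nu(x,\cdot)$. By reflection, $\gamma_-(y)$
maximises $q_\nu(\cdot,y)$ for every $y>0$. Lemma~\ref{lem:unique} now gives
$\nu=\mu$. Hence $T<\infty$ a.s.\ and $M_T\sim\mu$, and \eqref{eq:equality}
and its mirror image become $\Prob(S_T\ge x)=\mu_+(x)$ and
$\Prob(J_T\ge y)=\mu_-(y)$.
\end{proof}

\section{An application to diffusions}\label{sec:diff}

In natural scale, and until it reaches an endpoint, a regular diffusion is a
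time change of a Brownian motion run until it leaves an interval
$(\ell,r)$, where we may take $-\infty\le\ell<0<r\le\infty$. The scale
function is increasing, so it preserves the ordering of maxima and minima.
To carry Theorem~\ref{thm:main} over, one only needs to know when $T$
precedes the exit from $(\ell,r)$. The following criterion is Lemma~9 of
\citet{CoxHobson}; see also \citet{PP}. Write $c(\infty)$ and $c(-\infty)$
for the integrals of $u^+$ and $u^-$ under $\mu$.

\begin{cor}
Let $\mu$ be carried by $(\ell,r)\setminus\{0\}$. Then $\mu$ can be embedded
in Brownian motion before the exit from $(\ell,r)$ if and only if
$c(-\infty)\le c(\infty)$ when $r<\infty$, and $c(\infty)\le c(-\infty)$
when $\ell>-\infty$. In that case $T$ is such an embedding.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, if any embedding avoids the finite endpoints then
$T$ does, and $T$ avoids a finite $r$ exactly when $\mu_+(r)=0$. Since
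$\mu([r,\infty))=0$ and $c(r)=c(\infty)$, formula \eqref{eq:mup} shows that
this means $c(-y)\le c(\infty)$ for all $y>0$. The left endpoint is treated
by reflection.
\end{proof}

\end{document}
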